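# The hyperbolic volume of real algebraic links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complement of a real algebraic link of degree $d$ in $\mathbb{RP}^3$ has hyperbolic volume $O(d^{3/2}\log d)$, and $O(d^{3/2})$ if the curve is rational or non-special. Counting crossings gives only $O(d^2)$. For real algebraic knots of unrestricted genus the exponent $3/2$ is optimal. We also prove a Smith-type inequality for three-dimensional complete intersections in $\mathbb P^n$: the hyperbolic volume of the real locus is at most a constant times the total Betti number of the complex locus.

## 1. Introduction

### 1.1

A *real algebraic link of degree $d$* is the real locus $L=\mathbb RA\subset\mathbb{RP}^3$ of a smooth real curve $A\subset\mathbb P^3$ of degree $d$. We call it *non-special* if $A$ is irreducible and $H^1(\mathcal O_A(1))=0$. For an irreducible curve of genus $g$ this holds whenever $d>2g-2$, so all rational knots are non-special.

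The spatial version of Hilbert's sixteenth problem asks which links occur in a given degree. Classifications in small degrees were obtained by Björklund [5] and by Mikhalkin and Orevkov [15]. For arbitrary $d$, the basic restriction is that a generic projection has at most $(d-1)(d-2)/2$ crossings. Mikhalkin and Orevkov [16] determined the links which attain the crossing bound for their degree and genus. These turned out to be iterated torus links, whose complements are geometrically very simple. We ask how complicated the complement can be.

For a compact orientable 3-manifold whose boundary is empty or consists of tori, let $\operatorname{vol}$ be the sum of the volumes of the hyperbolic pieces in its geometric decomposition. This is a constant multiple of the simplicial volume [9, 19]. It is multiplicative under finite coverings, which extends the definition to non-orientable manifolds. For a link we put $\operatorname{vol}(L)=\operatorname{vol}(\mathbb{RP}^3\setminus L)$.

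Placing an octahedron at each crossing gives $\operatorname{vol}(L)=O(d^2)$. Morse theory alone gives no bound on volume, since two-bridge knots already have unbounded volume. Our main result is as follows.

**Theorem 1.** *There is an absolute constant $C$ such that every real algebraic link $L$ of degree $d\ge2$ satisfies*
$$\operatorname{vol}(L)\le C\,d^{3/2}\log d .$$
*If $L$ is non-special, then $\operatorname{vol}(L)\le C\,d^{3/2}$.*

By Lackenby's theorem [14], the volume of a hyperbolic alternating link is comparable to its twist number. This gives the following.

**Corollary 1.1.** *A real algebraic link isotopic to a hyperbolic alternating link in $\mathbb R^3$ with twist number $t$ has degree at least $c\,(t/\log t)^{2/3}$, where $c>0$ is an absolute constant.*

### 1.2. Generalization to real threefolds

**Theorem 2.** *Let $X\subset\mathbb P^n$, $n\ge3$, be a smooth real three-dimensional complete intersection of hypersurfaces of degrees at most $D$. Let $L\subset\mathbb RX$ be a link, possibly empty, which is the common zero set in $\mathbb RX$ of real forms of degrees at most $D$. Then*
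$$\operatorname{vol}(\mathbb RX\setminus L)\le C_n\,D^3\deg X ,$$
*where $C_n$ depends only on $n$.*

If $D$ is the largest degree of the equations of $X$ and is large enough, then $h^{3,0}(X)\ge c_nD^3\deg X$. So we obtain an analogue of the Harnack and Smith–Thom inequalities.

**Corollary 1.2.** *For $X$ as above, $\operatorname{vol}(\mathbb RX)\le C_n\dim H_*(\mathbb CX)$. In particular, $\operatorname{vol}(\mathbb RX)=O(d^4)$ for smooth hypersurfaces of degree $d$ in $\mathbb P^4$.*

This may be compared with the theorem of Viterbo and Eliashberg that real Fano threefolds have no hyperbolic components (see [13]). The exponents in Theorem 1 and Corollary 1.2 cannot be lowered.

**Theorem 3.** *There is $c>0$ such that for every large $d$ there exist a real algebraic knot of degree at most $d$ and volume at least $c\,d^{3/2}$, and a smooth real hypersurface in $\mathbb P^4$ of degree at most $d$ whose real locus has volume at least $c\,d^4$.*

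The knots in Theorem 3 have large genus, and we prove no lower bound for rational knots. We also leave the following two statements open.

**Conjecture 1.3.** The logarithm in Theorem 1 can be removed for all real algebraic links.

**Conjecture 1.4.** For every $n$, the real locus of a smooth hypersurface of degree $d$ in $\mathbb P^n$ has simplicial volume $O(d^n)$.

### 1.3. Organization of the paper

The exponent $3/2$ is familiar from the incidence geometry of lines in space [11]. The closest results are those of Aronov and Sharir [2] and of Sharir and Zahl [18] on depth cycles among many curves of bounded degree. Their proofs partition space and recurse on the curves meeting each cell. An irreducible curve has no subfamilies to recurse on, and we argue differently.

Let $h=D^3\deg X$, and consider all surfaces $\{g=0\}$ in $\mathbb RX$ of degree comparable to $D$.

- In §2 we explain how to straighten a surface in the hyperbolic metric once it is cut into discs. This is a variant of the straightening of Gromov and Thurston [9].
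- In §3 we show that the cutting can be done by algebraic surfaces of degree $O(D)$. The proof combines the Borsuk–Ulam theorem with Arnold's argument [1] bounding the number of non-empty ovals. By Bézout's theorem, the straightened surface is then well defined up to volume $O(h)$.
- In §4 we show that surfaces with such cuts form at most $C^h$ deformation classes. For isotopy types of plane curves, a bound of this order is due to Orevkov and Kharlamov [17].
- In §5 we prove Theorem 2. The surfaces form a sweepout with about $h$ parameters, as in the work of Gromov and Guth (see [10]). If the volume were much larger than $h$, such a sweepout would need more than $C^h$ distinct positions.

Theorems 1 and 3 are proved in §6 and §7.

## 2. Straightening

### 2.1. Notation

Let $X$ be as in Theorem 2. We may assume that $D$ is even. Put $h=D^3\deg X$. Let $M\subset S^n$ be the preimage of $\mathbb RX$. It is a closed oriented 3-manifold. Let $V_k$ be the space of real forms of degree $kD$ modulo the ideal of $X$. We regard its elements as functions on $M$ and on $\mathbb RX$. Multiplication by $\sum x_i^2$ raises the degree of a form without changing the function.

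The letter $C$ and the constants in $O(\cdot)$ depend only on $n$. The same is true of all indices $k,l$ of the spaces $V_k,V_l$ that we use.

A finite family of functions on $M$ is *transversal* if, at each point, those that vanish have independent differentials. Its *strata* are the connected components of the sets on which all the functions have constant sign ($+$, $-$ or $0$). By Bézout's theorem, a transversal family of boundedly many forms of degree $O(D)$ has $O(h)$ zero-dimensional strata.

### 2.2. The volume cocycle

Let $L\subset M$ be a semialgebraic link, possibly empty. We describe the construction for connected $M$. In general one applies it to each component and adds the results.

Let $\widetilde M$ be the universal covering of $M\setminus L$, with deck group $G$. Let $\Omega$ be the $G$-set obtained from $\widetilde M$ by adding one *ideal point* for each component of the preimage of a punctured tubular neighborhood of $L$. Let $Y$ be the disjoint union of the hyperbolic pieces of $M\setminus L$, with their complete metrics.

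Each piece is represented in $M\setminus L$ by a compact $\pi_1$-injective submanifold bounded by tori and spheres. We take these submanifolds disjoint. A lift $P\subset\widetilde M$ of one of them is identified with $\mathbb H^3$ minus disjoint horoballs and balls, and each boundary component of $P$ separates $\Omega$. Define
$$r_P:\Omega\to\mathbb H^3\cup\partial\mathbb H^3$$
to be the identity on $P$, and to send everything beyond a boundary component to the center of the corresponding horoball or ball.

Given four points of $\Omega$, there is at most one $P$ for which their images under $r_P$ are distinct. Indeed, if $P\ne P'$, then $\Omega$ is the union of a fiber of $r_P$ and a fiber of $r_{P'}$. If such a $P$ exists, take the signed indicator function of the geodesic simplex spanned by the four images, and push it forward to $Y$. Call the result $\beta(x_0,\dots,x_3)$. If there is no such $P$, put $\beta=0$.

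Thus $\beta(x_0,\dots,x_3)$ is an integer-valued function on $Y$ with $\|\beta\|_1\le2$. The map $\beta$ is alternating and $G$-invariant. It satisfies the cocycle identity, because the contribution of each $P$ does. We extend it linearly to alternating chains on $\Omega$.

### 2.3. Labelings

A *labeling* is a $G$-equivariant map $\lambda:\widetilde M\to\Omega$ which is constant on each lift of each open simplex of some semialgebraic triangulation $T$ of $(M,L)$. Let $T'$ be the barycentric subdivision. Lift a simplex of $T'$ and label its vertices by $\lambda$, a vertex on $L$ being labeled by the adjacent ideal point. This gives a chain map $\lambda_*$ to alternating chains on $\Omega$ modulo $G$.

An integer-valued function $c$ on $M$ which is constant on the open 3-simplices of $T$ can be regarded as a 3-chain of $T'$. Put
$$\beta(c,\lambda)=\beta(\lambda_*c)\in L^1(Y).$$
This does not depend on $T$. Indeed, if $T_1$ refines $T$, send the barycenter of each simplex of $T_1$ to the barycenter of its carrier in $T$. The resulting simplicial map $T_1'\to T'$ preserves the labels and the chain $c$.

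For two labelings, the prism operator
$$\Pi[v_0,\dots,v_j]=\sum_i(-1)^i[\lambda v_0,\dots,\lambda v_i,\lambda'v_i,\dots,\lambda'v_j]$$
satisfies $\partial\Pi+\Pi\partial=\lambda'_*-\lambda_*$. Here the vertices are ordered by the dimensions of the corresponding simplices of $T$. Hence
$$\beta(c,\lambda')-\beta(c,\lambda)=\beta(\Pi\,\partial c).\tag{1}$$

**Lemma 2.1.** *For every labeling, $\beta(1_M,\lambda)=1$ almost everywhere on $Y$.*

*Proof.* By (1), the left-hand side does not depend on $\lambda$. Take $T$ very fine, and label each open simplex by one of its points. On each component of $Y$ we get the multiplicity function of a cycle of geodesic simplices, some with vertices at the cusps. This function is constant. Away from the removed balls and cusp neighborhoods, the cycle is a small deformation of the triangulation, so the constant is $1$. ∎

Let $Z$ be a closed union of strata of a transversal family, disjoint from $L$. A labeling is *adapted* to the family on $Z$ if it is constant on each component of the preimage of each stratum in $Z$. Adapted labelings exist if all loops in these strata are contractible in $M\setminus L$. An adapted labeling remains adapted when functions are added to the family.

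**Lemma 2.2.** *Suppose that the family has $v$ zero-dimensional strata, that $c$ is constant on strata with $|c|\le2$, and that $\lambda,\lambda'$ are adapted on $Z$.*

(a) *If $c$ is supported in $Z$, then $\|\beta(c,\lambda)\|_1\le Cv$.*

(b) *If $\partial c$ is supported in $Z$, then $\|\beta(c,\lambda)-\beta(c,\lambda')\|_1\le Cv$.*

*Proof.* Take $T$ compatible with all the data. Two consecutive vertices of a simplex of $T'$ lie either in the same stratum or in strata of increasing dimension. In the first case, if the simplex lies in $Z$, the two vertices have equal labels under both $\lambda$ and $\lambda'$. Such a simplex contributes nothing to $\beta(c,\lambda)$ or to (1).

So only the simplices whose vertices lie in strata of dimensions $0,1,2,3$ matter in (a), and only those with dimensions $0,1,2$ matter in (b). At each zero-dimensional stratum there are $48$ and $24$ of them, respectively. ∎

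## 3. Cutting a real surface into discs

The homogeneous coordinate ring of $X$ is factorial, by the Grothendieck–Lefschetz theorem. For a non-zero form $\psi$, let $Z_{\rm reg}(\psi)\subset M$ be the set of zeros of the square-free part of $\psi$ at which its differential does not vanish.

**Lemma 3.1.** *For every non-zero real form $\psi$ of degree $O(D)$ there is $p\in V_l$, coprime to $\psi$, such that $\{\psi=0,\ p\ne0\}$ is contained in $Z_{\rm reg}(\psi)$ and all its loops are contractible in $Z_{\rm reg}(\psi)$.*

*Proof.* **Step 1: reduction to one component.** We may assume that $\psi=\psi_1\cdots\psi_r$ with distinct real irreducible factors. Let $\ell$ be a generic linear form. Let $j$ be the product of $\ell$ and a generic combination of the maximal Jacobian minors of $\psi$ and the equations of $X$. Then $j$ is coprime to $\psi$ and has degree $O(D)$. Each $\Sigma_i=\{\psi_i=0,\ j\neq0\}\subset\mathbb RX$ is a smooth orientable surface, and its preimage in $M$ consists of two copies of it.

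It is enough to find forms $p_i$ of a common degree $E=O(D)$, not divisible by $\psi_i$, such that all loops in $\Sigma_i\setminus\{p_i=0\}$ are contractible in $\Sigma_i$. Indeed, we can then take
$$p=j\,\ell^{a}\sum_i p_i\,\ell^{\deg\psi_i}\,\psi/\psi_i$$
with a suitable $a$.

Fix $i$, and put $e=\deg\psi_i\cdot\deg X$. Let $\Sigma$ be $\Sigma_i$ with one point removed from each closed component. The surface $\Sigma_i$ retracts onto a compact subsurface $\{j^2\ge\varepsilon\}$. Perturb $\psi_i$ and $j^2-\varepsilon$ so that they define a smooth complex surface and a smooth curve on it. The Smith–Thom inequality for these two complete intersections gives
$$b:=b_1(\Sigma)=O(eD^2).$$

The Hilbert function of $X\cap\{\psi_i=0\}$ depends only on the degrees of the equations, and
$$H(m)=em^2/2+O(eDm)\qquad(m\ge D).$$
Let $W$ be the space of real forms of degree $E$ on this surface, where $E$ is a large multiple of $D$. Thus $\dim W=H(E)$.

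**Step 2: Arnold's bound.** Call $p\in W$ *thin* if the fundamental group of every component of $\Sigma\setminus\{p=0\}$ has cyclic or trivial image in $\pi_1\Sigma$.

Let $p$ be thin. Each component with non-trivial image contains a non-contractible embedded circle, unique up to isotopy. These circles are disjoint, so they fall into at most $3b$ isotopy classes. Fix a coorientation of every isotopy class of circles in $\Sigma$. Then the components carrying a given class are linearly ordered, as one sees in the corresponding annular covering. Divide them into maximal *runs* of consecutive components on which $p$ has the same sign. Let $\rho(p)$ be the total number of runs. We claim that
$$\rho(p)\le eE^2/4+O(eDE).\tag{2}$$

Choose one circle in each run. All but at most $6b$ of these circles lie in an annulus bounded by two chosen circles of the opposite sign. Perturb $\psi_i$ and $p$ so that they define a smooth complex surface $S$ and a smooth curve on it. The circles, their signs and the annuli persist. Each of the circles just mentioned now lies in a component of $\mathbb RS\setminus\{p=0\}$ contained in its annulus. These components are distinct and planar, and have $\chi\le0$.

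Let $S'$ be the double covering of $S$ branched along $\{p=0\}$. It is simply connected. For each choice of sign, it has a real structure whose real locus lies over $\{\pm p\ge0\}$. Our components of that sign lift to disjoint closed orientable components of this real locus. Their self-intersection numbers are minus their Euler characteristics, hence non-negative.

By the Smith exact sequence, the mod $2$ classes of the components of the real locus satisfy at most one linear relation. Moreover, the intersection form on the conjugation-invariant part of $H_2(S';\mathbb R)$ has exactly $p_g(S')$ positive squares. So there are at most $p_g(S')+1$ such components of each sign. Writing $K_S=\mathcal O_S(\kappa)$, where $\kappa=O(D)$, we have
$$p_g(S')=H(\kappa)+H(\kappa+E/2)=eE^2/8+O(eDE).$$
This proves (2).

**Step 3: the Borsuk–Ulam argument.** The unit sphere of $W$ cannot be covered by fewer than $\dim W$ centrally symmetric sets each carrying a locally constant odd function with values $\pm1$. Indeed, such functions extend to symmetric neighborhoods, and a partition of unity then gives a nowhere vanishing odd map to a space of smaller dimension.

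Give each component of $\Sigma$ with $\chi<0$ a complete hyperbolic metric of finite area. Let $O\subset\Sigma$ be open and semialgebraic. Each component of $O$ with non-cyclic image in $\pi_1\Sigma$ becomes, after filling in discs, isotopic to an open subsurface bounded by geodesics. Let $\langle O\rangle$ be the union of these subsurfaces. They are obtained from convex hulls of limit sets, so this operation preserves inclusions and disjointness. Write the total area of $\langle p>0\rangle$ and $\langle p<0\rangle$ as $2\pi\alpha(p)$. Then $\alpha(p)\in\{0,\dots,b\}$, and $\alpha(p)=0$ exactly when $p$ is thin.

If $p'$ is close to $p$, then $\{\pm p'>0\}$ contains a compact deformation retract of $\{\pm p>0\}$. Hence $\langle\pm p'>0\rangle\supset\langle\pm p>0\rangle$. On each set $\{\alpha=m\}$ with $m\ge1$, the map
$$p\mapsto 1_{\langle p>0\rangle}-1_{\langle p<0\rangle}\in L^1(\Sigma)$$
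is therefore locally constant, odd and non-zero. So this set carries a function of the required kind.

Now consider the thin $p$ with $\rho(p)=m\ge1$. Under a small perturbation the chosen circles keep their signs, so the number of runs in a class cannot decrease. Since the total is fixed, each of these numbers is locally constant, and so is the sign of the first run in each class. Enumerate the isotopy classes, and take the sign of the first run in the first class that occurs. This is again a function of the required kind.

By (2), we have used at most $eE^2/4+O(eDE)$ sets. This is less than $\dim W=eE^2/2+O(eDE)$ when $E/D$ is a large enough constant. Hence some non-zero $p$ is thin and has $\rho(p)=0$. This is the required $p_i$. ∎

The Hilbert function estimate in the next proof is of the type used in [6].

**Lemma 3.2.** *Let $\psi,p$ be coprime real forms of degree $O(D)$. There is $q\in V_l$ which takes both signs on every embedded circle in $\Gamma=\{\psi=p=0\}\subset\mathbb RX$.*

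*Proof.* Let $\Gamma_1,\dots,\Gamma_r$ be the components of the complex curve $\{\psi=p=0\}$ which have infinitely many real points. Let $e_j$ be their degrees and $g_j$ their geometric genera. Let $\Gamma'$ be a reduced union of some of them, of degree $e$.

A generic hyperplane section of $\Gamma'$ consists of $e$ points of a zero-dimensional complete intersection of forms of degree $O(D)$. These points impose independent conditions on forms of any degree at least $C_1D$. Hence
$$H_{\Gamma'}(m)\ge e\,(m-C_1D).\tag{3}$$
In particular $\sum(1-g_j)-\delta=\chi(\mathcal O_{\Gamma'})\ge-C_1De$, where $\delta$ is the total delta invariant of $\Gamma'$.

Call the components of the smooth part of $\mathbb R\Gamma'$ its *edges*. By Harnack's inequality, their number is at most $\sum(g_j+1)+2\delta\le C_2De$. So some component $\Gamma_j$ of $\Gamma'$ carries at most $C_2De_j$ of them. Removing components one at a time, we can number them so that $\Gamma_j$ carries at most $C_2De_j$ edges of $\Gamma_1\cup\dots\cup\Gamma_j$. Mark a closed arc in each of these edges. Every embedded circle in $\Gamma$ contains a marked arc: consider the largest $j$ for which it shares an arc with $\Gamma_j$.

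Let $l>C_1+C_2$. By (3), for every $\Gamma'$ there is an element of $V_l$ which does not vanish identically on $\Gamma'$ and has zero integral over each marked arc in $\Gamma'$. It takes both signs on the marked arcs of every component on which it is not identically zero. Apply this to the whole curve. Then apply it to the union of the components on which the form obtained vanishes, add a small multiple of the new form, and continue. Earlier sign changes persist, so the process ends with the required $q$. ∎

Let $\varphi\in V_2$ have $0$ as a regular value on $M$, and put $M_0=\{\varphi\ge0\}$. We say that a triple $w=(w_1,w_2,w_3)$ *fills* a set $Z\subset M_0$ if every loop in $Z$ on which no $w_i$ takes both signs is contractible in $M_0$.

If $w$ fills a compact semialgebraic set $Z$, then all triples close to $w$ fill a fixed neighborhood of $Z$ in $M_0$. Indeed, each of the eight sets $Z\cap\{\pm w_1\ge0,\pm w_2\ge0,\pm w_3\ge0\}$ is a deformation retract of a neighborhood.

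**Corollary 3.3.** *For every $k$ there is $l$ such that, for each non-zero $g\in V_k$, the set $M_0\cap\{g\varphi=0\}$ is filled by some $w\in V_l^3$.*

*Proof.* Apply the two lemmas to $\psi=g\varphi$, and take $w=(p-\varepsilon,p+\varepsilon,q)$ with $\varepsilon$ small.

A loop on which $|p|\ge\varepsilon$ is contractible in a component of $Z_{\rm reg}(\psi)$. The sign of $\varphi$ is constant on this component, so the component lies in $M_0$. A loop on which $|p|\le\varepsilon$ and $\pm q\ge0$ lies in a small neighborhood of $M_0\cap\{\psi=p=0,\ \pm q\ge0\}$, which is a forest. ∎

## 4. The number of deformation classes

The Thom–Milnor bound applied to the discriminant would give $h^{Ch}$ in the next lemma, which is not enough for us. We gain a factorial by treating the singular points as unordered unknowns.

**Lemma 4.1.** *Suppose that $\varphi$ defines a smooth complex surface in $X$. Then the set of $a=(a_0,\dots,a_3)\in V_k\times V_l^3$ for which $(\varphi,a_0,\dots,a_3)$ is transversal has at most $C^h$ connected components.*

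*Proof.* Identify $V_k\times V_l^3$ with $\mathbb R^m$, where $m=O(h)$. Let $I$ denote a choice of a non-empty subset of $\{0,1,2,3\}$ together with one of the varieties $X$ and $X\cap\{\varphi=0\}$. There are $30$ choices. Write $X_I$ for the variety and $F_i$ for its equations.

Consider the complex triples $(a,x,[\mu])$ such that $x\in X_I$, $a_j(x)=0$ for $j\in I$, and $\sum_{j\in I}\mu_j\,da_j$ vanishes on $T_xX_I$. They form a vector bundle over $X_I\times\mathbb P^{|I|-1}$. The closures of their projections to $\mathbb C^m$ contain all non-transversal $a$. Those of codimension at least two do not separate real open sets, and we ignore them. The others are irreducible cones $\{\Delta_I=0\}$, of degrees $N_I$ say. Put $\Delta=\prod\Delta_I$. It is enough to count the components of $\mathbb R^m\setminus\{\Delta=0\}$.

We work in an affine chart of $\mathbb P^n$. Differentiating $\sum\mu_ja_j(x)=0$ shows that the tangent hyperplane at a generic point of $\{\Delta_I=0\}$ is the kernel of the functional
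$$\xi:\ \dot a\mapsto\sum_j\mu_j\dot a_j(x).$$
Since $\xi$ determines $(x,\mu)$, such a point comes from a unique $(x,[\mu])$.

Fix $b$ with $\Delta(b)\ne0$. For generic $a$, the system
$$F_i(x)=0,\quad (a_j-tb_j)(x)=0\ \ (j\in I),\quad \sum_j\mu_j\,d_x(a_j-tb_j)=\sum_i\nu_i\,d_xF_i,\quad \sum_j\mu_ja_j(x)=1\tag{4}$$
has exactly $N_I$ solutions $(x,\mu,\nu,t)$, one for each root $t$ of $\Delta_I(a-tb)$. For each root we have $\xi(da)=\xi(b)\,dt$ and $1=\xi(a)=t\,\xi(b)$, so $dt/t=\xi$. The product of the roots is proportional to $\Delta_I(a)$. Hence $d\log\Delta_I$ is the sum of these $N_I$ functionals $\xi$.

Each component of $\mathbb R^m\setminus\{\Delta=0\}$ contains a maximum point of $|\Delta(a)|\exp(-|a-a^*|^2/2)$. At this point
$$\sum\xi=a-a^*,\tag{5}$$
where the sum runs over all $I$ and all solutions of (4). For generic $a^*$, all complex solutions of $a-\nabla\log\Delta(a)=a^*$ are isolated and are generic in the sense used above.

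Now form one system in the unknown $a$, together with $N_I$ copies of the unknowns $(x,\mu,\nu,t)$ for each $I$. It consists of a copy of (4) for each block of unknowns, and of (5). Every one of our maximum points gives $\prod N_I!$ isolated solutions, which differ by permutations of the blocks.

Put $N=\sum N_I$. The system has $m+O(N)$ equations and equally many unknowns. Divide the unknowns into two groups: the $nN$ coordinates of the points $x$, and all the rest. Every equation has degree $O(D)$ in the first group and at most $2$ in the second. The $(n-3)N$ equations of $X$ involve only the first group. By the bihomogeneous Bézout theorem, the number of isolated solutions is at most
$$C^{m+N}(\deg X)^ND^{3N}=C^m(Ch)^N .$$
So the number of components is at most $C^m\prod_I (Ch)^{N_I}/N_I!\le C^m\exp(30\,Ch)$. ∎

## 5. The main estimate (proof of Theorem 2)

### 5.1. Odd maps with few values

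**Lemma 5.1.** *Let $\mathcal E$ be a finite set of non-zero vectors in a Hilbert space, and let $0<\varepsilon<1$. Let $\Phi$ be a continuous odd map from $S^N$ to this space. Suppose that each value of $\Phi$ is a convex combination of vectors of $\mathcal E$, any two of which satisfy $\|v-v'\|\le\varepsilon\|v\|$. Then $2|\mathcal E|^2(3\varepsilon)^{N/2}\ge1$.*

*Proof.* Let $R$ be a linear map from the span of $\mathcal E$ to $\mathbb R^N$ whose matrix in orthonormal bases has independent standard Gaussian entries. By the Borsuk–Ulam theorem, $R\Phi$ has a zero. At this zero $\sum t_iRv_i=0$ for a convex combination as above, so $Rv_1=\sum t_iR(v_1-v_i)$. Hence, for every $R$, there is a pair $v,v'\in\mathcal E$ with
$$\|v-v'\|\le\varepsilon\|v\|\qquad\text{and}\qquad|Rv|\le|R(v-v')|.$$

For a fixed pair satisfying the first inequality, the second has probability at most
$$\Pr(\chi^2_N\le\varepsilon N)+\Pr(\chi_N^2\ge N/\varepsilon).$$
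By Chernoff's bound, each term is at most $(3\varepsilon)^{N/2}$. It remains to sum over the pairs. ∎

### 5.2. Domains with algebraic boundary

Let $L\subset M$ be as in §2. Let $\varphi\in V_2$ have $0$ as a regular value, and suppose that $M_0=\{\varphi\ge0\}$ is disjoint from $L$. Fix $k$ with $\dim V_k>h$, and take $l$ from Corollary 3.3.

**Proposition 5.2.** *Let $\lambda_0$ be a labeling adapted on $\partial M_0$ to a transversal family $(\varphi,w_0)$, where $w_0\in V_l^3$. Then the set on which $\beta(1_{M_0},\lambda_0)$ takes odd values has volume at most $Ch$.*

*Proof.* Denote this volume by $V$. A path of transversal families is induced by a semialgebraic isotopy [7]. If $c$ and $\lambda$ are transported by such an isotopy, lifted to the covering, then the sum defining $\beta(c,\lambda)$ does not change. In particular, we may perturb $\varphi$ so that Lemma 4.1 applies.

Call $\tau=(g,w)\in V_k\times V_l^3$ *admissible* if $(\varphi,g,w)$ is transversal and $w$ fills $M_0\cap\{g\varphi=0\}$. By Corollary 3.3, a generic $g$ is part of an admissible pair. The admissible pairs form a union of some of the components counted in Lemma 4.1.

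Let $c_g$ equal $\operatorname{sign}g$ on $M_0$ and $0$ elsewhere. In each admissible component choose one pair $\tau$, and a labeling $\lambda$ adapted to $(\varphi,g,w)$ on $M_0\cap\{g\varphi=0\}$. Put
$$u=\beta(c_g,\lambda).$$
By transport, every other pair in the component has an adapted labeling giving the same $u$. We denote this function by $u(\tau)$.

Say that a function *belongs to* $g$ if it equals $u(g,w)$ or $-u(-g,w)$ for an admissible pair $(g,w)$. In both cases it has the form $\beta(c_g,\lambda)$ with $\lambda$ adapted, and this remains true after a small perturbation of $(g,w)$. If $u$ belongs to $g$, then $-u$ belongs to $-g$. Altogether there are at most $C^h$ such functions. They have two further properties.

(i) *Each of them is non-zero on a set of volume at least $V-Ch$.*

Indeed, $\beta(c_g,\lambda)\equiv\beta(1_{M_0},\lambda)\pmod2$. We may assume that $(\varphi,g,w,w_0)$ is transversal. Then Lemma 2.2(b) gives $\|\beta(1_{M_0},\lambda)-\beta(1_{M_0},\lambda_0)\|_1\le Ch$.

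(ii) *Every non-zero $g\in V_k$ has a neighborhood $O$ such that $\|u'-u''\|_1\le Ch$ whenever $u',u''$ belong to $g',g''\in O$.*

Here $g$ may be arbitrarily singular. Choose $w$ filling $M_0\cap\{g\varphi=0\}$. If $O$ is small, then all triples close to $w$ fill
$$Z=\partial M_0\cup(M_0\cap\{g'g''\le0\})$$
for all $g',g''\in O$. Let $u',u''$ come from the pairs $(g',w')$ and $(g'',w'')$. After a perturbation, the family $(\varphi,g',g'',w,w',w'')$ is transversal. There is a labeling $\lambda$ adapted to it on $Z$. By Lemma 2.2(b),
$$\|u'-\beta(c_{g'},\lambda)\|_1\le Ch,\qquad\|u''-\beta(c_{g''},\lambda)\|_1\le Ch .$$
The function $c_{g'}-c_{g''}$ is supported in $Z$, so $\|\beta(c_{g'}-c_{g''},\lambda)\|_1\le Ch$ by Lemma 2.2(a). This proves (ii).

Cover the unit sphere $S^N$ of $V_k$, where $N\ge h$, by finitely many pairs of small open sets $O_i,-O_i$. Take them so small that any two which meet lie in a common neighborhood from (ii). Choose a function $u_i$ belonging to a point of $O_i$. Assign the vector $v_i=\operatorname{sign}u_i\in L^2(Y)$ to $O_i$, and $-v_i$ to $-O_i$. A symmetric partition of unity gives a continuous odd map $\Phi:S^N\to L^2(Y)$.

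By (i), $\|v_i\|_2^2\ge V-Ch$. The functions $u_i$ are integer-valued, so by (ii) the vectors assigned to intersecting sets satisfy $\|v-v'\|_2^2\le2Ch$. We may assume that $V>3Ch$. Then Lemma 5.1 applies with
$$\varepsilon^2=\frac{2Ch}{V-Ch},\qquad|\mathcal E|\le C^h,\qquad N\ge h .$$
It shows that $\varepsilon$ is bounded below by a positive constant. Hence $V=O(h)$. ∎

### 5.3. End of the proof of Theorem 2

We denote the preimage of the link in $M$ again by $L$. If it is empty, take $\varphi=1$. Otherwise, let $f_i$ be its equations and take $\varphi=\sum f_i^2-\eta$, written as an element of $V_2$. For small $\eta>0$, the set $\{\varphi\le0\}$ is a regular neighborhood of $L$ [8].

Choose $\lambda_0$ which sends each lift of this punctured neighborhood to the corresponding ideal point. It is adapted on $\partial M_0$ to any transversal family containing $\varphi$, and the neighborhood contributes nothing to $\beta(1_M,\lambda_0)$. By Lemma 2.1, $\beta(1_{M_0},\lambda_0)=1$ on $Y$. Proposition 5.2 gives
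$$2\operatorname{vol}(\mathbb RX\setminus L)=\operatorname{vol}Y\le Ch.\qquad∎$$

## 6. Links of degree $d$ (proof of Theorem 1)

In this section $X=\mathbb P^3$ and $M=S^3$.

### 6.1. Non-special links

We may assume that $A$ is not planar. The non-special curves of given degree and genus form a smooth irreducible family, and its general member has maximal rank. This is due to Hirschowitz [12] in genus zero and to Ballico and Ellia [4] in general. The real curves close to $A$ are Zariski dense in the family, and their real loci are isotopic to $L$. So we may assume that $A$ has maximal rank.

Let $m=\lceil\sqrt{6d}\,\rceil$. Since $\binom{m+3}{3}>md+1$, we have $H^1(\mathcal I_A(m))=0$. Also $H^2(\mathcal I_A(m-1))=H^1(\mathcal O_A(m-1))=0$. By Castelnuovo–Mumford regularity, the ideal of $A$ is generated in degrees at most $m+1$. Theorem 2 gives $\operatorname{vol}(L)=O(d^{3/2})$.

### 6.2. Arbitrary links

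An arbitrary curve need not be cut out by equations of degree $O(\sqrt d)$, but it always satisfies one such equation. Let $D$ be the least even integer with $D\ge\sqrt{6d}$. Then $h=D^3$ and $Dd$ are both $O(d^{3/2})$. Since $\binom{D+3}{3}>d(D+1)$, there is a non-zero square-free real form $f$ of degree at most $D$ vanishing on $A$. We denote the preimage of the link in $S^3$ again by $L$.

Take $p$ from Lemma 3.1 for $\psi=f$. For generic $0<\eta\ll\varepsilon\ll1$, put $\varphi=f^2-\eta$ and divide $S^3$ into three parts:
$$M_0=\{\varphi\ge0\},\qquad B=\{\varphi\le0,\ |p|\ge\varepsilon\},\qquad N=\{\varphi\le0,\ |p|\le\varepsilon\}.$$
The set $B$ is the product of a compact smooth piece of $\{f=0\}$ and an interval. The set $N$ is a thin neighborhood of the graph $\Gamma=\{f=p=0\}$. By Corollary 3.3, we can choose a generic $w\in V_l^3$ filling $\partial M_0$.

Stratify $B\cup\partial M_0$ by the functions $f,\varphi,p\pm\varepsilon,w_i$ and by the curve $L\subset\{f=0\}$. There are $O(D^3+Dd)=O(h)$ zero-dimensional strata, and each has a neighborhood of bounded combinatorial complexity.

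Every loop in a stratum of $B\setminus L$ is contractible in $S^3\setminus L$. Indeed, it is homotopic to a small normal displacement of a loop in $\{f=0,\ p\ne0\}$. The latter loop is contractible in $Z_{\rm reg}(f)$, and the contraction can be displaced into $\{f\ne0\}$.

So there is a labeling $\lambda$ which is adapted to $(\varphi,w)$ on $\partial M_0$ and is constant on the lifts of all the strata in $B\setminus L$. The count in Lemma 2.2(a) applies equally with the arcs of $L$ as additional strata. It gives
$$\|\beta(1_B,\lambda)\|_1\le Ch.\tag{6}$$

**Lemma 6.1.** $\|\beta(1_N,\lambda)\|_1\le Ch\log d$.

By Lemma 2.1,
$$\beta(1_{M_0},\lambda)+\beta(1_B,\lambda)+\beta(1_N,\lambda)=1.$$
So at almost every point of $Y$, either the first term is odd or one of the other two is non-zero. Proposition 5.2, estimate (6) and Lemma 6.1 now give $\operatorname{vol}Y\le Ch\log d$, which proves Theorem 1.

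### 6.3. Proof of Lemma 6.1

Let $x$ be a generic linear function on $\mathbb R^4$. The graph $\Gamma\cup L$ has at most $d^C$ vertices and local extrema of $x$. Choose levels $x_1<\dots<x_m$, with $m\le d^C$, just below and just above each of these points.

In each slab between consecutive levels, a component of $\Gamma\cup L$ is a star meeting $L$ in at most one arc. It has a ball neighborhood in which $L$ is empty or an unknotted arc. We take the balls belonging to one slab disjoint. Since $\varepsilon$ and $\eta$ are small, they cover the part of $N$ in that slab.

Define a second labeling $\mu$ on $N$. In the slab $x_i\le x<x_{i+1}$, let it be constant on each lift of each of these balls minus $L$. If the ball meets $L$, let its value be the corresponding ideal point. For a triangulation compatible with the slabs, each simplex in $N$ has at most two $\mu$-labels. Hence $\mu_*$ vanishes on 2-chains and 3-chains of $N$. By (1), it remains to estimate $\beta(\Pi\,\partial N)$, where $\Pi$ is the prism operator from $\lambda$ to $\mu$.

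The strata of dimension at most one form a graph on $\partial N$ with $O(h)$ vertices. By Bézout's theorem, $x$ has $O(h)$ critical points on its edges and on the complementary regions. We may assume that none of these points lies on a level $x_i$. Through each of them, and through each vertex, draw the level curves of $x$ until they meet the graph or close up. We obtain a subdivision of $\partial N$ with $O(h)$ vertices and edges. Each edge is horizontal or monotone, and each face is swept out by level arcs or by level circles. Each face lies in a stratum, so it lifts to $\widetilde M$.

Let $s$ be a lifted edge, oriented upwards if it is monotone. Let $a_s$ be its $\lambda$-label. Let $t_i,\dots,t_j$ be its successive $\mu$-labels, indexed by the slabs. Define
$$F_s=\sum_{i<r<j}\big[t_{\max(i,\,r-2^{\nu(r)})},\ t_r,\ t_{\min(j,\,r+2^{\nu(r)})}\big],$$
where $2^{\nu(r)}$ is the largest power of $2$ dividing $r$. This is the triangulation of the polygon $t_i\dots t_j$ obtained by cutting off the vertices in order of increasing $\nu$. So $\partial F_s=\mu_*s-[t_i,t_j]$. We let $F_s$ change sign with the orientation of $s$.

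The same formula defines $F$ for any monotone path. If the path is divided in two at the index $r_0$, only the terms with $|r-r_0|<2^{\nu(r)}$ change. Hence $F$ is additive under concatenation, up to $O(\log m)$ triangles.

Write $*$ for the cone operation. Up to $O(1)$ triangles, $\Pi s$ equals $a_s*\mu_*s$, and therefore equals $F_s-\partial(a_s*F_s)$. Let $Q$ be a lifted face with $n_Q$ boundary edges. Then $\mu_*Q=0$, and $\lambda_*Q$ has $O(n_Q)$ triangles. So, up to $O(n_Q)$ triangles,
$$\partial\Big(\Pi Q-\sum_{s\subset\partial Q}a_s*F_s\Big)=-\sum_{s\subset\partial Q}F_s .\tag{7}$$

Horizontal edges have $F_s=0$. The two lateral sides of $Q$, if it has any, are joined by level arcs, so they have the same sequence of $\mu$-labels. By approximate additivity, the right-hand side of (7) has $O(n_Q\log m)$ triangles.

The value of the cocycle $\beta$ on a 3-chain on $\Omega$ equals its value on a cone over the boundary of that chain. Hence its value on the chain in parentheses in (7) has norm $O(n_Q\log m)$. Finally, we sum over the faces. Each term $\beta(a_s*F_s)$ occurs twice with opposite signs, and $\sum n_Q=O(h)$. Thus $\|\beta(\Pi\,\partial N)\|_1=O(h\log m)$. ∎

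## 7. Knots and hypersurfaces of large volume (proof of Theorem 3)

Let a band run through all the unit cubes of $[0,r]^3$, row by row. In each cube, attach to it by boundary connected sum a Seifert surface of the figure-eight knot. The boundary $K_r$ of the resulting oriented surface is a connected sum of $r^3$ figure-eight knots. So $\operatorname{vol}(K_r)>2r^3$.

Enlarge the surface slightly. Choose a function $\rho$ on the enlargement which has $K_r$ as a regular zero set, is negative inside $K_r$, and equals $1$ near the new boundary. Let $t$ be the normal coordinate, and put
$$F=\big(\chi\,t,\ 1+\chi_0(t)(\rho-1)\big).$$
Here $\chi_0$ is a cut-off function equal to $1$ near $t=0$, and $\chi$ is a cut-off function equal to $1$ near the support of $\chi_0(t)(\rho-1)$. The map $F$ extends by the constant $(0,1)$ to $\mathbb R^3$, and $K_r$ is its regular zero set.

All of this can be assembled from finitely many models on the unit cube. So the $C^2$-norm of $F$ is bounded independently of $r$. Likewise, the sum of $|F|$ and the least singular value of $dF$ is bounded below independently of $r$.

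Shrink the picture by the factor $r$, and regard $F$ as an even map on $S^3$. Its $C^2$-norm is now $O(r^2)$. By Jackson's theorem on simultaneous approximation (see [3]), for even $m$ it can be approximated by a pair of forms of degree $m$ with error $O(r^2/m^2)$ in the values and $O(r^2/m)$ in the first derivatives. If $m/r$ is a large constant, then $0$ is a regular value throughout the linear homotopy from $F$ to this pair.

After a further small perturbation, the pair defines a smooth complete intersection in $\mathbb P^3$. It is irreducible, has degree $m^2=O(r^2)$, and its real locus is isotopic to $K_r$. This proves the first assertion.

The double of the figure-eight knot exterior has positive volume. It embeds in $\mathbb R^4$ as the boundary of the product of the exterior and an interval. Place a copy of it in each unit cube of $[0,r]^4$, and apply the same approximation to a defining function. We obtain a smooth hypersurface of degree $O(r)$ whose real locus has volume at least $r^4$. ∎
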